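\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pf}{\noindent{\em Proof: }}

\begin{document}

\title{DEGENERATE FREQUENCIES AND CLOSED ORBITS IN INTEGRABLE REEB FLOWS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Weinstein Conjecture for $C^\infty$ completely integrable
Reeb flows with nondegenerate singularities in dimensions up to nine,
and in all dimensions when the singularities are elliptic. Nothing is
assumed about the monodromy or the frequencies of the invariant tori.
The main ingredient is a rigidity theorem, valid in every dimension:
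over a closed base, a frequency map of corank one takes a value with
rational direction. Its proof combines Poincar\'e recurrence with the
invariant theory of algebraic groups.
\end{abstract}

\maketitle

\section{Introduction}

Since Poincar\'e, periodic orbits of Hamiltonian systems have been
sought on the resonant tori of integrable ones. The modern existence
theory took another road. It is organized around the conjecture of
Weinstein \cite{Wei79} that every Reeb field on a closed contact
manifold has a closed orbit. Following work of Hofer \cite{Hof93},
Taubes \cite{Tau07} proved the conjecture in dimension three. In higher
dimensions it is known for hypersurfaces of contact type in $\R^{2n}$
\cite{Vit87}, and for various contact structures which are accessible
to holomorphic curves \cite{AH09,DGZ,Acu}, but it is open in general.

One might expect the integrable case to be elementary. It is so in two
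classical situations. If a circle acts nontrivially and preserves the
contact form, then a nonzero extremum of its Hamiltonian lies on a
closed Reeb orbit; this covers the K-contact and toric cases
\cite{BR95,Ler03}. If instead the system is isoenergetically
nondegenerate somewhere, then the directions of the frequency vectors
fill an open set, and some of them are rational.

In general neither argument applies. The torus actions of an integrable
system exist only locally, and monodromy \cite{Dui80} can prevent every
circle subgroup from extending. The frequency directions may fill a set
of positive codimension, and such a set can miss every rational point.
We show that the compactness of the manifold and the integrality of
the monodromy together put strong arithmetic constraints on this set.

\subsection{Integrable Reeb flows}

All objects are $C^\infty$. Let $\lambda$ be a contact form on a closed
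manifold $Q$ of dimension $2n-1\geq 3$, and let
$\hat Q=(0,\infty)\times Q$ carry the symplectic form $d(s\lambda)$.
The Reeb flow is the Hamiltonian flow of $s$. It is {\sc integrable} if
there are functions $f_1,\dots,f_{n-1}$ on $Q$ such that the components
of
\begin{equation}
 F=(s,sf_1,\dots,sf_{n-1}):\hat Q\to\R^n
\end{equation}
Poisson commute and are independent on a dense set. The {\sc rank} of a
point is the dimension of the span $\mathcal T$ of their Hamiltonian
fields there. It is always at least one, and it is at most $n-1$ at a
critical point of $f_1$.

We call a point {\sc nondegenerate} if some linear combination of the
components of $F$ is critical there and has a Hessian which is
nondegenerate on $\mathcal T^\perp/\mathcal T$, where $\perp$ denotes
the symplectic complement. This is weaker than the usual condition
\cite{Eli90,BF04}, which asks that the Hessians of all such
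combinations form a Cartan subalgebra of
$\mathfrak{sp}(\mathcal T^\perp/\mathcal T)$. In particular, it allows
elliptic, hyperbolic, and focus-focus blocks in any combination. The
point is {\sc elliptic} if the Hessians form a compact Cartan
subalgebra.

\subsection{Statement of results}

\begin{theorem}
\label{thm_Main}
Every integrable Reeb flow with nondegenerate singularities on a closed
manifold of dimension at most nine has a closed orbit. More generally,
an integrable Reeb flow on a closed manifold of any dimension has a
closed orbit if the minimal rank is at most four and the points of
minimal rank are nondegenerate.
\end{theorem}

The points of minimal rank $k$ form a bundle of invariant $k$-tori over
a closed $(k-1)$-manifold (\S\ref{sec_Affine}). Isoenergetic
nondegeneracy means that its frequency map has rank $k-1$. The central
step, taken in \S\ref{sec_Corank}, is to show that rank $k-2$ suffices.

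\begin{theorem}
\label{thm_Corank}
Let $\nu$ be the frequency map of an action structure
(\S\ref{sec_Action}) on a closed connected manifold of dimension
$k-1\geq 2$. If the maximal rank of $d\nu$ is $k-2$, then some value of
$\nu$ is a multiple of a lattice vector.
\end{theorem}

The passage from recurrence to infinitesimal symmetries in the proof
is modelled on Gromov's theory of rigid structures \cite{Gro88}. The
statement has an analogue in complex geometry, where the rank of the
Betti map governs the torsion values of sections of abelian schemes
\cite{ACZ20}; we use nothing from that theory. A separate and more
elementary argument, given in \S\ref{sec_Elliptic}, removes the bound
on the dimension in one case.

\begin{theorem}
\label{thm_Elliptic}
On a closed manifold of any dimension, every integrable Reeb flow whose
singular points are all elliptic has a closed orbit.
\end{theorem}

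We do not settle the integrable case in full. Degenerate points of
minimal rank are not treated, nor are frequency maps of intermediate
rank when $k\geq 5$.

\section{Affine structures for integrable Reeb flows}
\label{sec_Affine}

We first reduce Theorem~\ref{thm_Main} to a question about the normals
of an equivariant hypersurface in $\R^k$. We then record how such a
hypersurface is ruled when its normals are degenerate.

\subsection{Action structures}
\label{sec_Action}

Let $V=\R^k$, with its standard lattice and determinant, and write
$\xi\cdot x$ for the pairing of $V^*$ with $V$. Linear maps act on
$V^*$ contragrediently. An {\sc action structure} on a closed connected
$(k-1)$-manifold $B$ consists of a homomorphism
$\pi_1B\to GL_k(\Z)$, with image $\Gamma$, and an equivariant map
$I:\tilde B\to V$ on the universal cover such that
$(s,b)\mapsto sI(b)$, $s>0$, is a local diffeomorphism. We use the same
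letter for a deck transformation and its image in $\Gamma$. The
{\sc frequency map} $\nu:\tilde B\to V^*$ is defined by
\begin{equation}
\label{eq_Nu}
 \nu\cdot I=1 \quad ; \quad \nu\cdot dI=0 .
\end{equation}
It is equivariant, and $d\nu\cdot I=0$. We say that $\nu$ has a
{\sc rational value} if some $\nu(b)$ is a multiple of a lattice
vector. This property is unaffected by passing to a finite cover of
$B$.

\begin{lemma}
\label{lem_Reduce}
Suppose that an integrable Reeb flow has minimal rank $k$, and that the
points of rank $k$ are nondegenerate. Then there is an action structure
on a closed $(k-1)$-manifold such that each rational value of $\nu$
yields a $k$-torus of closed Reeb orbits.
\end{lemma}
\pf
Near a point of rank $k$, choose Darboux coordinates $(p,q,z)$ in which
$p_1,\dots,p_k$ are components of $F$. All components of $F$ are then
functions of $(p,z)$, and for fixed $p$ they commute as functions of
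$z$. Some linear combination of them has a unique nearby critical point
$z(p)$, which is nondegenerate and smooth in $p$. The flows of the
other components fix it. So the rank $k$ locus is locally
$\{z=z(p)\}$. It is therefore a symplectic submanifold of dimension
$2k$, closed in $\hat Q$ and invariant under dilations of $s$.

On this submanifold, the orbits of the Hamiltonian $\R^n$-action are
open in the compact fibres of $F$. By the Liouville--Arnold Theorem,
they are the fibres of a Lagrangian torus bundle. Let $B$ be a
component of $\{s=1\}$ in its base. The class of $s\lambda$ in the
first cohomology of the fibre gives action coordinates, of the form
$sI(b)$, with monodromy in $GL_k(\Z)$. The Reeb flow is linear on each
fibre. Its frequency vector is the differential of $s$ in action
coordinates, which satisfies (\ref{eq_Nu}).
\qed

\medskip
Fix an action structure, and let $r$ be the maximal rank of $d\nu$.
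Since $\nu$ is not in the image of $d\nu$, the cone over $\nu(\tilde B)$
contains a submanifold of dimension $r+1$. In particular $\nu$ has a
rational value if $r=k-1$. At the other extreme we have a variant of
the classical extremum argument.

\begin{lemma}
\label{lem_Norm}
Suppose that the span $W$ of $\nu(\tilde B)$ has dimension at most two,
and that a subgroup of finite index in $\Gamma$ acts commutatively on
$W$. Then $\nu$ has a rational value. In particular this holds if
$r=0$.
\end{lemma}
\pf
After passing to a finite cover, $\Gamma$ has a common eigenvector in
$V^*\otimes\C$. The eigenvalues are algebraic units and generate a
number field $\mathbb K$, of degree $d$, say. Choose an eigenvector
$\ell\in (\Q^k)^*\otimes\mathbb K$ with the same eigenvalues. Its
conjugates $\ell_1,\dots,\ell_d$ have distinct characters, and their
product $P$ is $\Gamma$-invariant up to sign. So $|P\circ I|$ descends
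to $B$. It is not identically zero, since $P$ is homogeneous. At a
maximum,
\[
 \nu=\frac1d\sum_i\frac{\ell_i}{\ell_i\cdot I}.
\]
If $d=1$, this is a rational value. Otherwise the invariant space
$W\otimes\C$ contains every $\ell_i$, so $d=2$ and $W$ is a rational
plane. Then $\nu$ is not constant, and the cone over its image contains
an open subset of $W$.
\qed

\subsection{The ruling}

From now on we assume $\Gamma\subset SL_k(\Z)$. Give $B$ a Riemannian
metric whose volume is $\mu=|\det(I,dI,\dots,dI)|$. The isomorphism
$\R\oplus T_b\tilde B\to V$, $(a,u)\mapsto aI+dI(u)$, defines
equivariant norms $|\cdot|_b$ on $V$ and its tensor spaces, in which
$\det$ has norm one. We identify tangent vectors with their images in
$V$. By compactness, the norms of nonzero lattice vectors are bounded
away from zero, and $b\mapsto\log|x|_b$ is Lipschitz, uniformly in
$x\neq0$.

Let $U\subset B$ be the open set where $d\nu$ has rank $r$, and let
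$\tilde U$ be its preimage. The {\sc leaves} are the integral manifolds
of $\ker d\nu$ in $U$ or $\tilde U$. Near a point of $\tilde U$ write
$\nu=c\circ y$, where $y$ is a submersion onto a ball $D\subset\R^r$
and $c:D\to V^*$ is an embedding. The germ of the image of $\nu$ is
constant along a leaf, so the same $c$ serves near every point of that
leaf. By (\ref{eq_Nu}), $I$ maps the leaf by a local diffeomorphism
into the affine space
\[
 L_y=\{x\in V: c(y)\cdot x=1,\ \del_ic(y)\cdot x=0
 \text{ for } i=1,\dots,r\}.
\]
Put
\[
 S=(\del_i\del_jc\cdot I)_{i,j}\quad ;\quad \delta=\det S\quad ;\quad
 \theta_i=\del_ic\cdot dI=-\sum_jS_{ij}\,dy_j .
\]
The forms $\theta_i$ are independent, so $\delta\neq0$. On a leaf,
$\delta$ is a polynomial in $I$. A change of the coordinates $y$
multiplies $\delta$ by the square of the Jacobian. If $dz$ denotes the
translation-invariant volume on $L_y$ determined by $\det$ and
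$c\wedge\del_1c\wedge\dots\wedge\del_rc$, then
\begin{equation}
\label{eq_Volume}
 \mu=|\delta|\,dy\,dz .
\end{equation}
Finally, $h=d\nu\cdot dI$ is a tensor on $B$ with the same rank as
$d\nu$. On $\tilde U$,
\begin{equation}
\label{eq_Hess}
 h=-\sum S_{ij}\,dy_i\,dy_j=-\sum (S^{-1})_{ij}\,\theta_i\theta_j .
\end{equation}

The first part of the next lemma is the classical completeness of
relative nullity foliations \cite{CL57,Fer71}.

\begin{lemma}
\label{lem_Ruling}
The leaves are complete in the induced Riemannian metric. There is a
constant $C$ such that, on all of $\tilde U$,
\begin{equation}
\label{eq_Det}
 |c\wedge\del_1c\wedge\dots\wedge\del_rc|_b^2\leq C|\delta(b)| .
\end{equation}
\end{lemma}
\pf
A path of finite length in a leaf converges in $\tilde B$. Along it $S$
converges, and the $\theta_i$ converge to independent forms. Since $h$
is bounded, (\ref{eq_Hess}) shows that $S^{-1}$ is bounded. So $h$ has
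rank $r$ at the limit point, which therefore lies in $\tilde U$ and in
the leaf. Next, the left side of (\ref{eq_Det}) equals
$|\theta_1\wedge\dots\wedge\theta_r|^2$. Its quotient by $|\delta|$ is,
up to sign, the product of the nonzero eigenvalues of $h$.
\qed

\section{Frequency maps of corank one}
\label{sec_Corank}

In this section $r=k-2$, so that the leaves are curves. We show that
they are the orbits of a volume-preserving flow. Recurrence for this
flow forces the hypersurface to have a group of linear symmetries which
is defined over $\Q$, and Theorem~\ref{thm_Corank} then follows from a
count of dimensions.

We use the following standard facts about algebraic subgroups of
$GL_k(\C)$.
\begin{enumerate}
\item[(A)] \cite[\S17]{Bor69}
 $GL_k(\Z)$ has a subgroup of finite index in which the Zariski closure
 of each cyclic group $\langle\gamma\rangle$ is connected. We pass to a
 finite cover so that $\Gamma$ lies in this subgroup. Then, if a
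 positive power of $\gamma\in\Gamma$ lies in an algebraic group,
 $\gamma$ itself lies in a connected subgroup of that group which is
 defined over $\Q$.
\item[(B)] \cite[\S\S2.2, 7]{Bor91}
 A family of connected algebraic groups generates a connected algebraic
 group, whose Lie algebra is generated by theirs. If $\mathbf N$ is the
 smallest algebraic group whose Lie algebra contains a given complex
 Lie algebra $\fn$, then $\mathbf N$ is connected and
 $[\mathbf N,\mathbf N]$ has Lie algebra $[\fn,\fn]$.
\item[(C)] (Rosenlicht; see \cite[\S\S2.3, 3.2]{PV94})
 For a connected algebraic group with Lie algebra $\mathfrak g$, there
 are finitely many invariant rational functions whose differentials
 have common kernel $\mathfrak gx$ at every $x$ in a dense Zariski open
 set. If the group has no nontrivial characters, then each invariant
 rational function is a quotient of invariant polynomials.
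\end{enumerate}

\begin{lemma}
\label{lem_Flow}
There is a nonvanishing vector field $w$ on $U$, defined up to sign,
which is tangent to the leaves, complete, and volume-preserving. Its
flow on $\tilde U$ satisfies $I(\phi_tb)=I(b)+tw(b)$.
\end{lemma}
\pf
Define $v(y)\in V$ by
$\det(\,\cdot\,,\dots,\cdot\,,v)=c\wedge\del_1c\wedge\dots\wedge\del_rc$.
It spans the direction of the line $L_y$, and $|v|_b^2\leq C|\delta|$
by (\ref{eq_Det}). So an arc of a leaf which has bounded image in $L_y$
has finite length. By completeness, $I$ maps each leaf of $\tilde U$
diffeomorphically onto its line. The leaves through a small transversal
are thus parametrized by $\Psi:D\times\R\to\tilde U$, with
$I\Psi(y,t)=I\Psi(y,0)+tv(y)$ and $\Psi^*\mu=|\delta|\,dy\,dt$.

We claim that $\delta$ does not depend on $t$. Otherwise, shrink $D$ so
that its degree in $t$ is constant and positive. The mean of the
complex roots then marks a point on each leaf, smoothly in $y$, and
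deck transformations respect these points. Shrink $D$ so that the
marked points inject into $B$. A deck transformation carrying one of
our leaves to another then fixes a marked point, and so is trivial.
Hence $D\times\R$ injects into $B$. This is impossible, as it has
infinite volume.

Now $w=\pm|\delta|^{-1/2}v$ is independent of the coordinates $y$ and
has the stated properties.
\qed

\medskip
The next lemma is a special case of the arguments of Singer
\cite{Sin60} and Gromov \cite{Gro88}.

\begin{lemma}
\label{lem_Rigid}
After shrinking $D$, the submanifold $\Lambda=c(D)$ has the following
properties.
\begin{enumerate}
\item The Lie algebra $\fn\subset\mathfrak{gl}(V)$ of linear fields
 tangent to the germ of $\Lambda$ at $\xi$ does not depend on
 $\xi\in\Lambda$.
\item For each $\xi\in\Lambda$ there is a real algebraic group $Z$,
 with Lie algebra in $\fn$, such that the following holds. If
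 $g_j\in GL(V)$ carries the germ of $\Lambda$ at $\xi$ to its germ at
 $\xi_j$, and $\xi_j\to\xi$, then for large $j$ we have
 $g_j=e^{X_j}z_j$ with $z_j\in Z$, $X_j\in\fn$, and $X_j\to0$.
\end{enumerate}
\end{lemma}
\pf
Let $\fn^m_\xi$ be the space of linear fields whose normal component
along $\Lambda$ has vanishing $m$-jet at $\xi$. These spaces decrease
with $m$. Shrink $D$ so that their dimensions are constant for
$m\leq k^2+1$, and choose $m$ with $\fn^m=\fn^{m+1}$. If $X(y)$ is a
section of this bundle, differentiating the equations of $\fn^m$ shows
that $\del_iX$ is again a section. So $\fn^m_\xi$ is independent of
$\xi$, and its elements are everywhere tangent to $\Lambda$. This
proves (1).

Let $J$ be the map from $\Lambda$ to the space of $m$-jets of
submanifolds of $V^*$. The action of $GL(V)$ on this space is
algebraic. So the stabilizer $Z$ of $J(\xi)$ is algebraic, and its
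orbit $\mathcal J$ is an embedded submanifold. The prolongation of $X$
is tangent to $J(\Lambda)$ at $J(\xi)$ exactly when
$X\in\fn^m_\xi=\fn$. In particular the Lie algebra of $Z$ lies in
$\fn$. Choose a submanifold $\Lambda'\subset\Lambda$ through $\xi$
complementary to $\fn\xi$. The tangent spaces of $J(\Lambda')$ and
$\mathcal J$ at $J(\xi)$ meet only in zero, so $J(\xi)$ is an isolated
point of their intersection. Write $\xi_j=e^{X_j}\xi_j'$, where
$X_j\to0$ in $\fn$ and $\xi'_j\to\xi$ in $\Lambda'$. Then
$e^{-X_j}g_j$ carries $J(\xi)$ to $J(\xi_j')$. Hence $\xi_j'=\xi$ for
large $j$.
\qed

\medskip
Fix such a $D$, and a small open set $O\subset\tilde U$ on which
$\nu=c\circ y$ and on which $(s,b)\mapsto sI(b)$ is a diffeomorphism
onto an open cone $\hat O\subset V$. Since $L_y$ spans the annihilator
of $T_{c(y)}\Lambda$,
\begin{equation}
\label{eq_Sym}
 \fn=\{X\in\mathfrak{gl}(V):\nu\cdot XI=0 \text{ on } O\}.
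\end{equation}
Thus $\fn$ is also the algebra of linear fields tangent to the
hypersurface $I(O)$. It need be neither rational nor algebraic.

\begin{lemma}
\label{lem_Rational}
There is a subalgebra $\fm\subset\fn$, spanned by rational matrices,
such that $w(b)\in\fm I(b)$ for all $b$ in a dense open subset of $O$.
\end{lemma}
\pf
Let $\mathbf N$ be the smallest complex algebraic group whose Lie
algebra contains $\fn_\C=\fn\otimes\C$. Let $\mathbf A$ be the largest
connected one whose Lie algebra $\mathfrak a$ is contained in $\fn_\C$.
By (B), $\mathbf A$ exists and contains $[\mathbf N,\mathbf N]$. So
$\mathbf N/\mathbf A$ is a commutative algebraic group; we denote
images in it by a bar. Let $\mathbf G\subset\mathbf N$ and
$\mathbf M\subset\mathbf A$ be the largest connected subgroups defined
over $\Q$, and let $\fm$ be the real Lie algebra of $\mathbf M$.

For $x=sI(b)\in\hat O$ put $w(x)=sw(b)$. We apply the Poincar\'e
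Recurrence Theorem to Lemma~\ref{lem_Flow}, on a double cover of $U$ if
necessary. For almost every $x$, we get times $t_j\to\infty$ and deck
transformations $\gamma_j$ with $b_j=\gamma_j\phi_{t_j}b\to b$. Thus
\begin{equation}
\label{eq_Return}
 \gamma_j\bigl(x+t_jw(x)\bigr)\to x .
\end{equation}
Fix such an $x$ at which no nonzero polynomial with algebraic
coefficients vanishes. We show in three steps that
$\gamma_j\in\mathbf M$ for large $j$.

{\bf Step 1:} $\gamma_j\in\mathbf G$.

The map $\gamma_j$ carries the germ of $\Lambda$ at $\nu(b)$ to its
germ at $\nu(b_j)$. By Lemma~\ref{lem_Rigid}, it normalizes $\fn$,
hence $\mathbf N$, and $\gamma_j=e^{X_j}z_j$. There is an integer
$p\geq1$ with $z_j^p\in\mathbf A$ for all $j$. Therefore
$\gamma_j^p\in\mathbf N$, and $\gamma_j\in\mathbf G$ by (A). Moreover,
\begin{equation}
\label{eq_Small}
 \bar\gamma_j^{\,p}=\exp(p\bar X_j),\qquad X_j\in\fn,\quad X_j\to0 .
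\end{equation}

{\bf Step 2:} $\bar\gamma_j$ is unipotent.

Let $f\neq0$ be a semi-invariant polynomial of $\mathbf G$, so that
$f(gx)=\chi(g)f(x)$, with coefficients in a number field. The numbers
$\chi(\gamma_j)$ are units of this field, being eigenvalues of
invertible integer matrices. So the product of the conjugates
$f^\sigma$ is preserved by $\gamma_j$ up to sign. By (\ref{eq_Return}),
this product is bounded along the sequence $x+t_jw(x)$. It is therefore
a nonzero constant on the line $x+\R w(x)$, and so is each factor
$f^\sigma$. Now (\ref{eq_Return}) gives $\chi(\gamma_j)^\sigma\to1$ for
every $\sigma$. An algebraic integer whose conjugates are all small is
zero, so $\chi(\gamma_j)=1$ for large $j$.

Let $\mathbf K$ be the identity component of the common kernel of the
characters of all semi-invariant polynomials of $\mathbf G$. Finitely
many polynomials with algebraic coefficients suffice to define this
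kernel. So $\gamma_j\in\mathbf K$ for large $j$, by (A). It remains to
show that the maximal torus $\mathbf T$ of the commutative group
$\bar{\mathbf K}$ is trivial.

Let $\mathbf G'\subset\mathbf K$ be generated by the commutator group
and the unipotent radical of $\mathbf G$. It has no nontrivial
characters, and $\mathbf G/\mathbf G'$ is a torus. So its invariant
polynomials are sums of semi-invariants of $\mathbf G$, and are
invariant under $\mathbf K$. By (C), the orbits of $\mathbf K$ and
$\mathbf G'$ have the same tangent space at each $x'$ in a dense
Zariski open set. Hence $\mathbf K$ is the product of $\mathbf G'$ and
the stabilizer $\mathbf K_{x'}$. Since the image of $\mathbf G'$ in
$\mathbf N/\mathbf A$ is unipotent, the image of $\mathbf K_{x'}$
contains $\mathbf T$. So every $X$ in the Lie algebra of the preimage
of $\mathbf T$ in $\mathbf N$ satisfies $Xx'\in\mathfrak ax'$. By
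(\ref{eq_Sym}), $X\in\fn_\C$. The maximality of $\mathbf A$ now gives
$\mathbf T=1$.

{\bf Step 3:} $\gamma_j\in\mathbf M$.

By Step 2 and (\ref{eq_Small}), $\bar X_j$ is nilpotent for large $j$.
So $\exp(\C\bar X_j)$ is algebraic, and its preimage in $\mathbf N$ has
Lie algebra $\mathfrak a+\C X_j\subset\fn_\C$. By maximality,
$\bar X_j=0$. Thus $\gamma_j^p\in\mathbf A$, and $\gamma_j\in\mathbf M$
by (A).

\smallskip
Now let $q$ be an invariant rational function of $\mathbf M$. For
almost every $x\in\hat O$, Step 3 and (\ref{eq_Return}) give
\[
 q(x)=\lim_{t\to\infty}q\bigl(x+tw(x)\bigr),
\]
since the function on the right is rational in $t$. The limit depends
only on the line $x+\R w(x)$. By Fubini's Theorem, $dq(w)=0$ almost
everywhere, and hence wherever $q$ is defined. The lemma follows
from (C).
\qed

\medskip
\noindent{\em Proof of Theorem~\ref{thm_Corank}: }
Let $d$ be the maximum of $\dim\fm x$ over $x\in V$. It is attained on
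a dense open cone $V^\circ$. The set
\[
 \mathcal C=\{(x,\xi)\in V^\circ\times V^*:\xi\cdot\fm x=0\}
\]
is the total space of a vector bundle over $V^\circ$, and has dimension
$2k-d$. Its fibres over rational points are rational subspaces, so
rational points are dense in $\mathcal C$.

Shrink $O$ so that $I\in V^\circ$ and $w\in\fm I$ on $O$. Since $\fm$
preserves the hypersurface, $d\nu$ maps $\fm I$ onto $\fm\nu$, and its
kernel is $\R w$. So $\dim\fm\xi=d-1$ for all $\xi$ in the cone
$\hat\Lambda$ over $\nu(O)$, which we may take to be a submanifold of
dimension $k-1$. Therefore
\[
 \mathcal C'=\{(x,\xi)\in V^\circ\times\hat\Lambda:\xi\cdot\fm x=0\}
\]
is an open subset of a vector bundle of rank $k-d+1$ over
$\hat\Lambda$. It is nonempty, since it contains the pairs $(I,\nu)$.
It has dimension $(k-1)+(k-d+1)=2k-d$, so it is open in $\mathcal C$.
Hence it contains a rational point, and so does $\hat\Lambda$.
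\qed

\section{Proof of Theorem \ref{thm_Main}}
\label{sec_Proof}

For $k\leq4$, only the case $k=4$, $r=1$ is left, and we assume it in
the next two lemmas. Now $c$ is a curve, $\delta=c''\cdot I$ is affine
along the leaves, and (\ref{eq_Det}) reads
\begin{equation}
\label{eq_Curve}
 |c'|_b^2\leq C|\delta| .
\end{equation}

\begin{lemma}
\label{lem_Planar}
We have $c\wedge c'\wedge c''=0$ throughout $\tilde U$.
\end{lemma}
\pf
Suppose that the open union of leaves $U'\subset U$ on which
$c\wedge c'\wedge c''\neq0$ is nonempty. Define $v$ by
$\det(\,\cdot\,,\cdot\,,\cdot\,,v)=c\wedge c'\wedge c''$. If $\nabla$
denotes the gradient along a leaf, then
\begin{equation}
\label{eq_V}
 |v|_b=|c'|_b\,|\nabla\delta| .
\end{equation}
The leaves are complete and the functions $\log|x|_b$ are uniformly
Lipschitz. So there is an $\epsilon>0$ such that, for every unit vector
$u$ tangent to a leaf at a point $b$, the segment $I(b)+tu$,
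$|t|\leq\epsilon$, lifts to the leaf. The affine function $\delta$ has
no zero on this segment, whence $|\nabla\delta|\leq|\delta|/\epsilon$.
By (\ref{eq_Curve}) and (\ref{eq_V}), the field $w=|\delta|^{-3/2}v$ is
bounded.

This field depends only on the orientation of $c$, and not on its
parametrization. It is tangent to the leaves, hence complete. It
preserves $\delta$, so that $I(\phi_tb)=I(b)+tw(b)$. It preserves $\mu$
by (\ref{eq_Volume}).

Restrict $c$ to an arc $D$ on which $c,c',\dots,c^{(d-1)}$ are a basis
of a fixed subspace $W$, where $d=3$ or $4$. Parametrize the arc so
that the wedge product of this basis is constant. If $d=3$, then
$c'''=\alpha c+\beta c'$, and we shrink $D$ so that each of
$\alpha,\beta$ is constant or strictly monotone.

We apply recurrence on the double cover of $U'$ given by the
orientations of $c$. This yields a point $b$ with parameter $y_0\in D$,
and points $b_j=\gamma_j\phi_{t_j}b\to b$ with parameters $y_j$, where
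$t_j\to\infty$. Near $y_0$ we have $\gamma_jc=c\circ g_j$ for an
increasing germ $g_j$ with $g_j(y_0)=y_j$. Hence $\gamma_jW=W$, and our
normalization forces $g_j$ to be affine, with slope $a_j$ satisfying
$a_j^{d(d-1)/2}=\det(\gamma_j|_W)$. Thus
\begin{equation}
\label{eq_Frame}
 \gamma_jc^{(i)}(y_0)=a_j^i\,c^{(i)}(y_j).
\end{equation}
The case $i=2$ gives $\delta(b)=a_j^2\delta(b_j)$. So $a_j\to1$, and
$\gamma_j|_W\to1$. On the other hand $\gamma_j\neq1$ in $\Gamma$ for
large $j$, because $\gamma_j(I(b)+t_jw)\to I(b)$. As $\Gamma$ is
discrete, $d=3$.

We next show that $W$ is rational. All four eigenvalues of $\gamma_j$
tend to one, since $\det\gamma_j=1$. Its characteristic polynomial is
integral, so $\gamma_j$ is unipotent for large $j$. Then $a_j=1$, and
$\gamma_j$ fixes $v$, which spans the annihilator of $W$. Hence it
fixes pointwise the smallest rational subspace $V_1$ containing $v$.
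The annihilator of $V_1$ is an invariant rational subspace of $W$, so
$\gamma_j$ is eventually the identity on it as well. It follows that
$(\gamma_j-1)^2=0$.

Suppose that $y_j\neq y_0$ for some large $j$. By (\ref{eq_Frame}),
$\alpha$ and $\beta$ take the same values at $y_j$ as at $y_0$, so they
are constant. Then $c'=Xc$ for a fixed endomorphism $X$ of $W$, and
$\gamma_j|_W=e^{(y_j-y_0)X}$. Taking logarithms gives $X^2=0$, which
contradicts $c''\neq0$. So $y_j=y_0$ and $\gamma_j|_W=1$. Thus $W$ is
the space of covectors fixed by $\gamma_j$, and is rational.

Consequently $v(y_0)$ is a multiple of a lattice vector, and its norm
is bounded away from zero on the leaf through $b$. By (\ref{eq_Curve})
and (\ref{eq_V}), the gradient of $|\delta|^{3/2}$ is bounded away from
zero on this leaf. No positive function on a complete Riemannian
manifold has this property.
\qed

\medskip
We now have $c''\equiv\delta c$ modulo $c'$. So $\delta$ is constant on
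the leaves, and the plane $W$ spanned by $c$ and $c'$ is locally
constant on $\tilde U$. Normalize the parameter by $|\delta|=1$. Then
$y$ is determined up to sign and an additive constant, and
$h=\pm dy^2$. In particular $|dy|$ is bounded on $U$. The following
argument is familiar from the theory of foliations without holonomy
\cite{Ima74}.

\begin{lemma}
\label{lem_Compact}
If $U\neq B$, then $U$ contains a compact leaf.
\end{lemma}
\pf
The map $b\mapsto\R I(b)$ provides projective charts on $B$. In a convex
chart, each piece of a leaf is a full hyperplane section, by
completeness. Suppose that points of $U$ converge to a point
$b_\infty\notin U$. A subsequence of their hyperplane sections
converges to a section $\Pi$ through $b_\infty$. It is disjoint from
$U$, since otherwise it would lie in a leaf. So the leaves which pass
close to $b_\infty$ are nearly parallel to $\Pi$, and their orthogonal
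trajectories leave $U$, in one of the two directions, within a short
distance.

For $b\in U$, let $T^\pm(b)\in(0,\infty]$ be the integrals of $|dy|$
over the two halves of the maximal orthogonal trajectory through $b$ in
$U$. (The signs are defined only locally.) These functions are lower
semicontinuous. By the previous paragraph, a half-trajectory of
infinite length stays in a compact subset of $U$, so its integral is
infinite. A half-trajectory of finite length ends at a point
$b_\infty\notin U$. The leaves crossed by its final segment converge to
a section $\Pi$ as above, and fill one side of $\Pi$ near $b_\infty$.
So nearby trajectories end on $\Pi$, with the same limiting value
of $y$.

It follows that $T^\pm$ is continuous, and has the form
$\mathrm{const}\mp y$ near each point where it is finite. Hence
$T=\min(T^+,T^-)$ is continuous and constant on leaves. It tends to
zero at the frontier of $U$. A nonempty level set $\{T=T_0\}$ with
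$T_0<\infty$ is therefore compact, and it consists locally of at most
two plaques. Its components are compact leaves.
\qed

\medskip
\noindent{\em Proof of Theorem~\ref{thm_Main}: }
If $2n-1\leq9$, then the minimal rank is at most $n-1\leq4$. So by
Lemma~\ref{lem_Reduce} it is enough to show that $\nu$ has a rational
value whenever $k\leq4$. This holds if $r=k-1$, if $r=0$
(Lemma~\ref{lem_Norm}), and if $r=k-2\geq1$
(Theorem~\ref{thm_Corank}). Assume then that $k=4$ and $r=1$.

{\bf Case 1:} $U=B$

The normalized parameter is a global submersion $y:\tilde B\to\R$. The
flow of its normalized gradient is complete, so $y$ is a trivial
fibration with connected fibres, and $\nu=c\circ y$ globally. The curve
$c$ spans the plane $W$. A subgroup of index at most two in $\pi_1B$
acts on $y$ by translations, and hence acts commutatively on $W$. So
Lemma~\ref{lem_Norm} applies.

{\bf Case 2:} $U\neq B$

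Choose a lift to $\tilde U$ of the compact leaf from
Lemma~\ref{lem_Compact}. A subgroup of index at most two in its
stabilizer preserves $y$, and so fixes the plane $W$ pointwise. Let
$W_0\supset W$ be the space of all covectors fixed by this subgroup. It
is rational. For $\xi\in W_0$, the function $\xi\cdot I$ descends to a
compact quotient of the leaf, so it has a critical point on the leaf.
Thus $\xi$ annihilates the direction of $L_y$, which means that
$\xi\in W$. So $W=W_0$ is rational. The cone over $c$ is open in $W$,
and therefore contains a lattice vector.
\qed

\section{Integrable flows with elliptic singularities}
\label{sec_Elliptic}

When all singularities are elliptic we can avoid the rank of the
frequency map altogether. Rather than work on the locus of minimal rank,
we move away from it, following the area of a vanishing disc.

We use the normal form of Eliasson \cite{Eli90} and Dufour and Molino
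\cite{DM91}. A compact elliptic orbit of rank $k$ has a neighborhood
symplectomorphic to one of $T^k\times\{0\}$ in
$T^k\times\R^k\times\C^{n-k}$, in such a way that $F$ is the
composition of the standard moment map $(p,\pi|z_1|^2,\dots,
\pi|z_{n-k}|^2)$ with a local diffeomorphism.

\medskip
\noindent{\em Proof of Theorem~\ref{thm_Elliptic}: }
Near an elliptic point the fibre of $F$ coincides with the orbit, so
every orbit is compact. By the normal form, the space of orbits in
$\hat Q$ is a manifold with corners. The periods of $s\lambda$ give
charts on it which are homogeneous in $s$ and have transition maps in
$GL_n(\Z)$. Each facet lies in the kernel of a lattice covector, namely
the cycle which collapses there. On the torus over a point of a face,
the frequency vector is the restriction of $ds$ to that face.

Let $k\leq n-1$ be the minimal rank. Choose a component of the stratum
of rank $k+1$ adjacent to the stratum of rank $k$. Complete it by
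adding a boundary point for each local branch, and take the level
$s=1$. This gives a compact connected $k$-manifold $\Delta$, with
nonempty boundary and no corners. It carries an action map $I$ with
values in $\R^{k+1}$, as in \S\ref{sec_Action}.

Let $\mathcal E\to\Delta$ be the covering space whose points are the
pairs $(b,\xi)$, with $\xi$ a nonzero lattice covector at $b$. Give it
a metric lifted from $\Delta$, and put
\[
 f(b,\xi)=\xi\cdot I(b).
\]
At a critical point of $f$ or of $f|_{\del\mathcal E}$ where $f\neq0$,
the frequency vector is proportional to the restriction of $\xi$, and
we obtain closed orbits. Assume that there is no such point. The
function $f^2+|df|^2=|\xi|_b^2$ is positive and proper on $\mathcal E$.
So $df$ never vanishes, and it is bounded away from zero wherever $f$
is bounded.

Choose a component of $\del\Delta$. Its primitive inward conormal lifts
it to a compact component $\Sigma$ of $\del\mathcal E$, on which $f=0$.
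Flow $\Sigma$ inward along $\nabla f/|\nabla f|^2$, so that $f$ equals
the time. The speed is bounded on bounded time intervals, so each
trajectory continues for as long as it avoids the boundary.

Suppose first that no trajectory returns to the boundary. The resulting
map $\Sigma\times[0,\infty)\to\mathcal E$ is open and proper, so its
image is a component of $\mathcal E$. The boundary of this component is
the compact set $\Sigma$. It is therefore a finite cover of $\Delta$,
which contradicts the unboundedness of $f$ on it.

So there is a first time $t_0>0$ at which some trajectory reaches a
point $e\in\del\mathcal E$. Extend $\mathcal E$ and $f$ slightly beyond
the boundary. The flow map is a local diffeomorphism, so every point
near $e$ with $f<t_0$ lies on a trajectory from $\Sigma$ at a time
before $t_0$, and is thus an interior point of $\mathcal E$. Hence
$f|_{\del\mathcal E}$ has a local minimum at $e$, with value
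$t_0\neq0$. This contradiction completes the proof.
\qed

\medskip
In both theorems the closed orbits fill entire invariant tori. Thus a
Reeb flow which satisfies the hypotheses of Theorem~\ref{thm_Main} or
Theorem~\ref{thm_Elliptic} and has no point of rank one has
uncountably many closed orbits.

\end{document}
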